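\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{slem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{sdfn}[slem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\aff}{{\rm aff}}
\newcommand{\lon}{w_\circ}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\GW}{\mathbb{W}}
\newcommand{\LW}{\mathsf{W}}
\newcommand{\dU}{\dot{U}}
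\newcommand{\dB}{\dot{B}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Defining relations of level-zero Demazure modules]
{Quantum generalized Weyl modules and the defining relations of level-zero Demazure submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 17B67, 20G42}

\begin{document}

\begin{abstract}
For a quantum affine algebra of any type, twisted or untwisted, we prove that the Demazure submodules of level-zero extremal weight modules are defined over $\BZ[\sv^{\pm1}]$ by the vanishing of divided powers of real root vectors. We deduce that every specialization of their natural finite-rank quotients is a generalized Weyl module. This lifts a character identity of Nomoto to an isomorphism of modules, valid in every characteristic and for every value of the quantum parameter. We also prove a vanishing theorem for all higher extensions.
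\end{abstract}

\maketitle

\section{Introduction}

Let $\Fg_\aff$ be an affine Lie algebra. Suppose first that it is the untwisted affinization of a simple Lie algebra $\Fg$, whose Weyl group $W$ has longest element $\lon$. A dominant weight $\lambda$ and an element $w\in W$ then determine two finite-dimensional modules. One is the generalized Weyl module $W_{w\lambda}$ of Feigin--Makedonskyi \cite{FM1}, defined by generators and relations over the positive part $\Fn_\aff$ of $\Fg_\aff$. The other, due to Naito--Nomoto--Sagaki \cite{NNS}, is a quotient $V_w^-(\lambda)/X_w^-(\lambda)$ of a Demazure submodule of the extremal weight module $V(\lambda)$ over the quantum affine algebra. By matching two path models, Nomoto \cite{No} obtained the identity
\begin{equation}\label{eq:nomoto}
\lon\bigl(\overline{\gch W_{w\lon\lambda}}\bigr)
=\gch\bigl(V^-_{\lon w\lon}(\lambda)/X^-_{\lon w\lon}(\lambda)\bigr)
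\end{equation}
of graded characters, in which the bar inverts the grading variable.

More is known when the quantum parameter $\sv$ equals $1$. For untwisted types over $\BC$, the work of Kato \cite{Ka}, Feigin--Makedonskyi--Orr \cite{FMO} and Feigin--Kato--Makedonskyi \cite{FKM} identifies the global versions of the $W_{w\lambda}$ with Demazure submodules of global Weyl modules. The homological theory in that setting is developed in \cite{FKM,FKMO}. Twisted generalized Weyl modules in characteristic zero are studied in \cite{FM2}, and path models for twisted $V(\lambda)$ in \cite{AdK}. In positive characteristic, \cite{BMM} and \cite{BM} treat the ordinary local Weyl modules, which correspond to a single choice of $w$. To our knowledge, defining relations of the quantum modules $V_w^-(\lambda)$ themselves have not been determined, nor have generalized Weyl modules been treated for arbitrary $w$ in arbitrary characteristic.

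Our aim is to remove the restrictions on the type, the ground ring and the parameter simultaneously. From now on $\Fg_\aff$ is of arbitrary affine type. Let $U^-$ be Lusztig's form, over $\CA=\BZ[\sv^{\pm1}]$, of the negative part of the quantum affine algebra, and let $U^-_\gamma$ be its component of weight $-\gamma$. For an integral weight $\mu$, let $u_\mu$ be the generator of $V(\mu)$, and put
\[
V^-(\mu)=U^-u_\mu,\qquad X^-(\mu)=\sum_{n>0}U^-U^-_{n\delta}\,u_\mu ,
\]
where $\delta$ is the null root. For each positive real root $\beta$, choose any one of Lusztig's root vectors $F_\beta\in U^-_\beta$.

\begin{theor}[= Theorems \ref{thm:global} and \ref{thm:local}]\label{A}
Let $\mu$ be an integral weight, and $R$ a commutative $\CA$-algebra.
\begin{enumerate}
\item If $\mu$ has level $\ge0$, then $R\otimes_\CA V^-(\mu)$ is the cyclic $R\otimes_\CA U^-$-module with defining relations
\begin{equation}\label{eq:real}
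F_\beta^{(m)}u=0\qquad\bigl(\beta>0\text{ real},\ m>\max\{0,\pair{\mu}{\beta^\vee}\}\bigr).
\end{equation}
\item If $\mu$ has level zero, then $V^-(\mu)/X^-(\mu)$ is $\CA$-free of finite rank and inherits a global basis. Its base change to $R$ is the generalized Weyl module over $R$, defined by \eqref{eq:real} and $U^-_{n\delta}u=0$ for $n>0$. In particular, the graded character of that module does not depend on $R$.
\end{enumerate}
\end{theor}

For untwisted $\Fg_\aff$, $R=\BC$ and $\sv=1$, part (2) is an isomorphism of modules, and taking characters gives \eqref{eq:nomoto} (Corollary \ref{cor:nomoto}). Part (1) fails at negative level (Remark \ref{rem:range}). Its proof at level zero uses the following result, which restricts the weights of all higher syzygies as well.

\begin{theor}[= Theorem \ref{thm:ext}]\label{B}
Let $\mu$ have level zero, and specialize $\sv$ to a nonzero element of any field. If $M$ is a weight-graded $U^-$-module all of whose weights $\nu$ have level zero and satisfy $(\nu,\nu)\le(\mu,\mu)$, then $\Hom(V^-(\mu),M)=M_\mu$ and $\Ext^p(V^-(\mu),M)=0$ for all $p>0$.
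\end{theor}

The model for Theorem \ref{A} is the presentation of finite-dimensional Demazure modules by Joseph \cite{J}, Polo \cite{P} and Mathieu \cite{M}. The model for Theorem \ref{B} is the theory of excellent filtrations \cite{P,vdK}, which Woodcock \cite{Wo} approached through global bases in finite type. Moving extensions along a Weyl group orbit by Demazure functors is also a known idea; see \cite{FKM,CK} for affine versions. Lemma \ref{lem:rankone} is an elementary substitute for those functors that works for every specialization.

A level-zero orbit has no lowest weight from which an induction could start. We therefore move a pair of weights along a long translation and compare the rates at which they drift in the direction of $\delta$. We combine this with the fact, proved below, that each level-zero left cell meets the negative part of the modified algebra in a single Demazure submodule. The outside input is the theory of global bases of Lusztig, Kashiwara and Beck--Nakajima; no character formula enters the proofs of Theorems \ref{A} and \ref{B}.

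Section 2 collects what we need on extremal weight modules. Section 3 introduces generalized Weyl modules over a ring. Section 4 describes the left cells and proves Theorem \ref{B}. Section 5 proves Theorem \ref{A} and recovers \eqref{eq:nomoto}.

\section{Extremal weight modules and their Demazure submodules}

\subsection{Affine root data}
We write $\{\alpha_i\}_{i\in I}$ for the simple roots of $\Fg_\aff$, numbered as in \cite{BN}, $P$ for the weight lattice, and $W_\aff$ for the Weyl group. The invariant form is scaled so that $(\alpha_i,\alpha_i)/2$, $i\in I$, are coprime positive integers. We abbreviate $\mu(i)=\pair{\mu}{\alpha_i^\vee}$, and write $\nu\le\mu$ if $\mu-\nu\in Q^+=\sum_i\BZ_{\ge0}\alpha_i$.

On the set $P^0$ of level-zero weights, the form is positive semidefinite with radical $P\cap\BQ\delta$. Put $|\mu|=(\mu,\mu)^{1/2}$ for $\mu\in P^0$. Modulo the radical, there are only finitely many weights of bounded norm. The weights strictly between $\nu$ and $s_i\nu$ have smaller norm than $\nu$.

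\begin{lem}\label{lem:transl}
Let $\mu\in P^0$. There are $t\in W_\aff$ and $c>0$ such that $t\xi=\xi-c(\xi,\mu)\delta$ for all $\xi\in P^0$. For any such $t$ and any reduced expression $t=s_{i_l}\cdots s_{i_1}$, we have $(s_{i_{a-1}}\cdots s_{i_1}\mu)(i_a)>0$ for all $a$. If $\mu(i)>0$, the expression can be chosen with $i_1=i$.
\end{lem}

\begin{proof}
Take the translation by a suitable positive multiple of $\mu$ modulo $\delta$. The root $\beta=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$ is positive and $t\beta=\beta-c(\beta,\mu)\delta$ is negative, so $(\beta,\mu)>0$. If $\mu(i)>0$, then $t\alpha_i$ is negative, so $\ell(ts_i)<\ell(t)$.
\end{proof}

\begin{lem}\label{lem:drift}
Let $\CS$ be a set of pairs $(\mu,\nu)$ in $P^0$ with $\nu\le\mu$. Suppose that $(s_i\mu,s_i\nu)\in\CS$ whenever $(\mu,\nu)\in\CS$ and $\mu(i)>0$. Then every pair in $\CS$ satisfies $|\nu|^2\ge|\mu|^2+|\mu-\nu|^2$.
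\end{lem}

\begin{proof}
Put $\gamma=\mu-\nu$, and apply Lemma \ref{lem:transl} to the powers of $t$. We find $(t^n\mu,t^n\nu)\in\CS$, so $\gamma-nc(\gamma,\mu)\delta\in Q^+$ for all $n>0$. Hence $(\gamma,\mu)\le0$, which is the assertion.
\end{proof}

\subsection{Global bases}
Let $\dU=\bigoplus_{\mu\in P}\dU1_\mu$ be the $\CA$-form of the modified quantum affine algebra, and $\dB=\bigsqcup_\mu\dB1_\mu$ its global (canonical) basis. We do not distinguish a global basis from its crystal. The following facts are in \cite[Part IV]{L} and \cite{K2}; they are reviewed in \cite[Section 2]{K4}.

\smallskip
(G1) The crystal $\dB1_\mu=B(\infty)\otimes T_\mu\otimes B(-\infty)$ is regular, so $W_\aff$ acts on it by operators $S_x$. The elements $b_1\otimes t_\mu\otimes u_{-\infty}$, for all $\mu$, form the global basis $\dB^-$ of $\bigoplus_\mu U^-1_\mu$. The anti-involution $*$, which fixes $E_i,F_i$ and sends $1_\mu$ to $1_{-\mu}$, maps $b_1\otimes t_\mu\otimes b_2$ to an element $b_1^*\otimes t_{\mu'}\otimes b_2^*$ of weight $-\mu$. Conjugation by $*$ gives a second crystal structure $\te_i^*,\tf_i^*,\ve_i^*,\vp_i^*$, which commutes with the first.

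\smallskip
(G2) For dominant $\xi,\eta$, the map $\dU1_{\xi-\eta}\to M=V(\xi)\otimes V(-\eta)$ is compatible with global bases and crystal structures. Any finite set of basis elements survives when $\xi,\eta$ are large. Over $\BQ(\sv)$, the subspace $F_i^aM$ is spanned by the basis elements with $\ve_i\ge a$. Put $l_i=\ve_i+\vp_i$. In $M$, and hence in $\dU$, we have
\begin{equation}\label{eq:leading}
F_i^{(n)}b\equiv\qbin{\ve_i(b)+n}{n}_i\tf_i^{\,n}b,\qquad
E_i^{(n)}b\equiv\qbin{\vp_i(b)+n}{n}_i\te_i^{\,n}b
\end{equation}
modulo basis elements $b'$ with $l_i(b')>l_i(b)$.

\smallskip
(G3) An element $b$ is \emph{extremal} if every $S_xb$ is at an end of its $i$-string for every $i$. Let $B(\mu)$ be the set of $b\in\dB1_\mu$ with $b^*$ extremal. It is a union of components. Its complement spans a left ideal, and the quotient is (the $\CA$-form of) $V(\mu)$. Thus $V^-(\mu)$ has the basis $B^-(\mu)=B(\mu)\cap\dB^-$, and
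\[
K(\mu)=\ker\bigl(U^-1_\mu\to V^-(\mu)\bigr)
\]
is spanned by the remaining elements of $\dB^-\cap\dB1_\mu$. The assignment $u_{x\mu}\mapsto S_xu_\mu$ defines an isomorphism $V(x\mu)\cong V(\mu)$, which acts on bases as $S^*_{x^{-1}}$.

\begin{lem}\label{lem:string}
\begin{enumerate}
\item An $i$-string in $\dB$ meets $\dB^-$ in the empty set, in its lowest element, or in the whole string. The same holds for starred strings.
\item For $b\in\dB$, we have $\tf_i^{\max}b\in\dB^-$ if and only if $\tf_i^{*\max}b\in\dB^-$.
\item Let $\mu(i)\ge0$, and identify $V(s_i\mu)$ with $V(\mu)$. Then
\[
B^-(s_i\mu)\subset B^-(\mu)=\{b\in B(\mu)\mid\tf_i^{\max}b\in B^-(s_i\mu)\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Kashiwara's string property \cite[Section 2.8]{K4}, together with $(\dB^-)^*=\dB^-$. By the tensor product rule, the last factor of $\tf_i^{\max}(b_1\otimes t_\mu\otimes b_2)$ is $\tf_i^{\max}b_2$. The first condition in (2) therefore says that $\wt b_2\in\BZ\alpha_i$, and this is invariant under $*$. The identification $B(s_i\mu)\to B(\mu)$ in (3) is $\tf_i^{*\max}$, so (3) follows from (1) and (2).
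\end{proof}

\subsection{Level-zero modules}
Up to a multiple of $\delta$, which only shifts weights, each $\mu\in P^0$ is $W_\aff$-conjugate to a weight $\lambda=\sum_{i\ne0}m_i\varpi_i$, where $m_i\ge0$ and the $\varpi_i$ are the level-zero fundamental weights. Let $B_{\cl}(\lambda)$ be the tensor product of $m_i$ copies of the crystal of the $i$-th fundamental representation, over all $i\ne0$. This finite regular crystal is connected, and each weight in $W_\aff\lambda$ modulo $\delta$ occurs in it exactly once \cite{AK,K3}. We use three further results, all valid in every affine type.

\smallskip
(Z1) The weights $\nu$ of $V(\mu)$ lie in the convex hull of $W_\aff\mu$ \cite[Section 5]{K3}. In particular $|\nu|\le|\mu|$.

\smallskip
(Z2) For each $b\in B(\mu)$ there is $y\in\dU$ such that $u_\mu$ occurs in $yb$. Each level-zero component of $\dB$ is isomorphic to a component of some $B(\mu)$. See \cite{BN} and \cite[Section 2.9]{K4}.

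\smallskip
(Z3) Let $\CR$ be the representation ring of $\prod_iGL(m_i)$, with coefficients in $\CA$. It is graded by $\BZ\delta$ and acts on $V(\lambda)$, compatibly with weights and commuting with all $E_i^{(n)},F_i^{(n)}$. There is a strict surjective crystal morphism $\cl\colon B(\lambda)\to B_{\cl}(\lambda)$, and each of its fibers spans a free $\CR$-submodule of rank one. See \cite[Theorem 4.16 and Section 6]{BN} and the summary in \cite{Na}.

\smallskip
The next lemma is a variant of an argument in \cite[Section 1]{AK}. We call $b\mapsto S_{s_i}b$ a \emph{lowering step} if $(\wt b)(i)>0$, and a \emph{raising step} if $(\wt b)(i)<0$.

\begin{lem}\label{lem:reach}
\begin{enumerate}
\item In $B_{\cl}(\lambda)$, the whole $W_\aff$-orbit of an element can be reached from it by lowering steps alone, and also by raising steps alone.
\item Each level-zero element of $\dB$ can be carried to an extremal element by a sequence of operators $\te_i^{\max}$.
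\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(\wt b)(i)>0$. Apply Lemma \ref{lem:transl} to $\wt b$, with $t$ replaced by a power acting trivially on the finite set $B_{\cl}(\lambda)$. We obtain a cycle of lowering steps that begins with $b\mapsto S_{s_i}b$. So the inverse of a lowering step is a composite of lowering steps. Reversing the cycles gives the other statement.

(2) By (Z2) and (Z3) we may work in some $B_{\cl}(\lambda)$. The operator $\te_i^{\max}$ preserves the norm of the weight at the ends of an $i$-string, and increases it elsewhere. Among the elements reachable from the given one, choose $b$ with $|\wt b|$ maximal. Every element reachable from $b$ is then at an end of all its strings, so each raising step from it is of the form $\te_i^{\max}$. By (1) the whole orbit of $b$ is reachable from $b$. Hence $b$ is extremal.
\end{proof}

\section{Generalized Weyl modules over an arbitrary ring}

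For each positive real root $\beta$, choose $x\in W_\aff$ and $j\in I$ with $x\alpha_j=\beta$, and put $F_\beta^{(m)}=T_x(F_j^{(m)})\in U^-_{m\beta}$, where $T_x$ is Lusztig's braid automorphism \cite[Chapters 37--41]{L}. No compatibility between the choices for different $\beta$ is required. On integrable modules, $T_x$ is conjugation by an operator that acts on each extremal vector as $S_x$, up to a unit of $\CA$. Hence, if $u$ is an extremal vector of weight $\mu$ and $n=\pair{\mu}{\beta^\vee}$, then
\begin{equation}\label{eq:rootaction}
F_\beta^{(m)}u=0\ \text{ for }m>\max\{0,n\},\qquad
F_\beta^{(n)}u\in\CA^\times S_{s_\beta}u\ \text{ if }n\ge0 .
\end{equation}

\begin{sdfn}
Let $R$ be a commutative $\CA$-algebra and $\mu\in P$. The \emph{generalized global Weyl module} $\GW_R(\mu)$ is the $R\otimes_\CA U^-$-module generated by a vector $u$ of weight $\mu$ subject to \eqref{eq:real}. For $\mu\in P^0$, the \emph{generalized Weyl module} $\LW_R(\mu)$ is its quotient by the further relations $U^-_{n\delta}u=0$, $n>0$.
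\end{sdfn}

When $\sv=1$ in $R$, these are modules over the hyperalgebra of the negative part $\Fn_\aff^-$ of $\Fg_\aff$. We compare them with the modules of \cite{FM1} in Section 5.5.

For a reduced expression $x=s_{i_1}\cdots s_{i_l}$, put $\beta_a=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$; these are the positive roots made negative by $x^{-1}$. Let $N(x)$ be the set of nonzero elements of $\sum_a\BZ_{\ge0}\beta_a$, and set
\[
L(x)=\sum_{\gamma\in N(x)}U^-U^-_\gamma .
\]
The first half of the following proof is a weak form of the known factorization of $U^-$ along a reduced word (cf.\ \cite{BN,Ki}). The second half explains why the choice of root vectors is immaterial.

\begin{slem}\label{lem:root}
Suppose that $\beta=x\alpha_j$ is positive, where $(x,j)$ need not be the pair used to define $F_\beta$. Then $U^-_{m\beta}=L(x)_{m\beta}+\CA F_\beta^{(m)}$ for all $m>0$.
\end{slem}

\begin{proof}
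Suppose that $x\ne e$, and let $i=i_1$. There are graded subalgebras $U',U''$ of $U^-$, the kernels of the two skew derivations attached to $i$, such that
\[
U^-=\bigoplus_{n\ge0}F_i^{(n)}U'=\bigoplus_{n\ge0}U''F_i^{(n)} .
\]
These decompositions hold over $\CA$, because the explicit projectors of \cite[Section 3.2]{K1} preserve the $\CA$-form. A braid automorphism restricts to an algebra isomorphism $T\colon U'\to U''$ with $T(U'_\gamma)=U''_{s_i\gamma}$ \cite[38.1, 41.1]{L}. The projection $\pi\colon U^-\to U'$ onto the summand $n=0$ is right $U'$-linear.

Let $\gamma\in N(s_ix)$, and write $z\in U^-_\gamma$ as $\sum_nF_i^{(n)}z_n$ with $z_n\in U'_{\gamma-n\alpha_i}$. For $y\in U^-$ we have
\[
T\pi(yz)=\sum_nT\pi(yF_i^{(n)})\,T(z_n),\qquad T(z_n)\in U^-_{s_i\gamma+n\alpha_i}.
\]
As $s_i\gamma+n\alpha_i\in N(x)$, it follows that $T\pi(L(s_ix))\subset L(x)$. Also $U^-=U''+L(x)$. So $T\pi$ induces a surjection $(U^-/L(s_ix))_{ms_i\beta}\to(U^-/L(x))_{m\beta}$. By induction on $\ell(x)$, the target is a quotient of $U^-_{m\alpha_j}$, and is thus a cyclic $\CA$-module.

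Now choose a dominant $\Lambda\in P$ with $\Lambda(j)=m$, and consider
\[
U^-_{m\beta}\to V(\Lambda)_{xs_j\Lambda}\cong\CA,\qquad y\mapsto yS_xu_\Lambda .
\]
For $\gamma\in N(x)$ we have $x^{-1}(x\Lambda-\gamma)>\Lambda$, so $x\Lambda-\gamma$ is not a weight of $V(\Lambda)$. The map therefore kills $L(x)_{m\beta}$. By \eqref{eq:rootaction} it sends $F_\beta^{(m)}$ to a unit. A surjection from a cyclic $\CA$-module onto $\CA$ is bijective, so $F_\beta^{(m)}$ generates $(U^-/L(x))_{m\beta}$.
\end{proof}

\section{Left cells and extensions of Demazure submodules}

\subsection{Left cells}
Let $\preceq$ be the preorder on $\dB$ generated by declaring $b'\preceq b$ when $b'$ occurs in $yb$ for some $y\in\dU$. Its equivalence classes are the \emph{left cells}. Each left cell $C$ lies in some $\dB1_\nu$, and is a basis of a subquotient $[C]$ of $\dU1_\nu$. By \eqref{eq:leading}, $C$ is a union of components of the unstarred crystal. For $\nu\in P^0$, the set $B(\nu)$ is a left cell, by (G3) and (Z2).

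The level-zero cells were determined in \cite{BN}. What we need in addition is their intersection with $\dB^-$.

\begin{lem}\label{lem:cell}
On a left cell $C\subset\dB1_\nu$, the function $\ve_i^*$ is constant, say equal to $a$. The operator $\te_i^{*a}$ maps $C$ bijectively onto a left cell $C'\subset\dB1_{\nu-a\alpha_i}$, and induces an isomorphism $[C]\cong[C']$.
\end{lem}

\begin{proof}
Let $M$ range over integrable modules over $\BQ(\sv)$. Every weight vector of $M$ is the image of $u_\xi\otimes u_{-\eta}$ under a homomorphism from some $V(\xi)\otimes V(-\eta)$ \cite[23.3.10]{L}. So by (G2), the span of $\{b\in\dB\mid\ve_i(b)\ge a\}$ consists of those $y\in\dU$ with $yM\subset F_i^aM$ for all $M$. This is a right ideal. Hence $\{b\mid\ve_i^*(b)\ge a\}$ spans a left ideal for each $a$, and $\ve_i^*$ is constant on left cells.

The sets $\{b\in\dB1_{\nu-a\alpha_i}\mid\ve_i^*(b)=0\}$ and $\{b\in\dB1_\nu\mid\ve_i^*(b)=a\}$ are therefore bases of subquotient modules. Since the second is nonempty, $\tf_i^{*a}$ maps the first bijectively onto it. By the starred version of \eqref{eq:leading}, this bijection is induced by right multiplication by $F_i^{(a)}$. It is thus an isomorphism of left modules with bases, and it carries cells to cells.
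\end{proof}

\begin{prop}\label{prop:cell}
Let $\nu\in P^0$, and let $C\subset\dB1_\nu$ be a left cell. There are $\mu\in P^0$ and a bijection $\phi\colon C\to B(\mu)$, composed of starred operators, which induces an isomorphism $[C]\cong V(\mu)$ and satisfies
\[
\phi(C\cap\dB^-)=B^-(\mu).
\]
Moreover $|\mu|\ge|\nu|$, with equality only if $C=B(\nu)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:reach}(2) and \ref{lem:cell}, a sequence of operators $\te_i^{*\max}$ carries $C$ to a cell of the form $B(\xi)$. We use induction on the length of a shortest such sequence. If the length is zero, take $\mu=\nu$ and $\phi=\mathrm{id}$.

Otherwise, let $\te_i^{*a}$, $a>0$, be the first operator. Put $\nu'=\nu-a\alpha_i$ and $C'=\te_i^{*a}C$, and let $\phi'\colon C'\to B(\mu')$ be given by induction. On $C$ the function $\vp_i^*$ has the constant value $d=a-\nu(i)$, and
\[
|\nu'|^2=|\nu|^2+ad\,(\alpha_i,\alpha_i).
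\]
For $b\in C$, write $b'=\te_i^{*a}b$.

Suppose that $d>0$. Neither $b$ nor $b'$ is lowest in its starred $i$-string, so by Lemma \ref{lem:string}(1), $b\in\dB^-$ if and only if $b'\in\dB^-$. Take $\mu=\mu'$ and $\phi(b)=\phi'(b')$. Here $|\mu|\ge|\nu'|>|\nu|$.

Suppose that $d=0$, so that $b=\tf_i^{*\max}b'$. Lemma \ref{lem:string}(2), the induction hypothesis, and Lemma \ref{lem:string}(2) again give
\begin{align*}
b\in\dB^-&\iff\tf_i^{\max}b'\in\dB^-\\
&\iff\tf_i^{\max}\phi'(b')\in\dB^-\iff\tf_i^{*\max}\phi'(b')\in\dB^- .
\end{align*}
On $B(\mu')$, the operator $\tf_i^{*\max}$ is either the identity or $S^*_{s_i}$. By (G3), we may take $\phi(b)=\tf_i^{*\max}\phi'(b')$, with $\mu=\mu'$ or $s_i\mu'$ respectively. Here $|\mu|\ge|\nu'|=|\nu|$. If equality holds, then $C'=B(\nu')$, and $C=S^*_{s_i}C'=B(\nu)$.
\end{proof}

\subsection{Reduction to rank one}
From here through Section 5.2, we fix a field $\Bbbk$ with a homomorphism $\CA\to\Bbbk$, and base change $U^-$, $V^-(\mu)$ and $K(\mu)$ to $\Bbbk$ without changing notation. Modules are $P$-graded, and $\Hom$ and $\Ext$ are taken in the category of graded modules with weight-preserving maps. Let $\Bbbk_\nu$ be the one-dimensional module of weight $\nu$, and put
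\[
H^p(\mu,\nu)=\Ext^p_{U^-}(V^-(\mu),\Bbbk_\nu).
\]
A free resolution of $M$ shows that
\begin{equation}\label{eq:trivial}
\Ext^\bullet(M,N)=0\quad\text{if no weight of $N$ is $\le$ a weight of $M$.}
\end{equation}
In particular, $H^\bullet(\mu,\nu)\ne0$ implies $\nu\le\mu$.

Fix $i\in I$, and let $\Gamma=\bigoplus_n\Bbbk F_i^{(n)}$. It is a subalgebra of $U^-$, over which $U^-$ is free, and it is also the quotient of $U^-$ by all $F_j^{(n)}$ with $j\ne i$, $n>0$. We use two kinds of $\Gamma$-modules.
\begin{itemize}
\item $\Delta(\xi,l)$ is the quotient, with weights $\xi,\xi-\alpha_i,\dots,\xi-l\alpha_i$, of the free module on a generator of weight $\xi$. Its \emph{center} is $\xi(i)-l$.
\item Let $\nabla(\nu,\infty)$ be the graded dual of $\Gamma$, with lowest weight $\nu$. It is injective, since $\Hom_\Gamma(M,\nabla(\nu,\infty))=M_\nu^*$. Its submodule with weights $\nu,\nu+\alpha_i,\dots,\nu+m\alpha_i$ is $\nabla(\nu,m)$, whose \emph{center} is $\nu(i)+m$.
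\end{itemize}
We regard $\nabla(\nu,m)$ as a $U^-$-module through $U^-\to\Gamma$. Let $\CF_c$ be the smallest class of graded $\Gamma$-modules that contains all $\Delta(\xi,l)$ of center $c$ and is closed under extensions and arbitrary direct sums. A \emph{line} of a module is the sum of its weight spaces over one coset of $\BZ\alpha_i$.

\begin{lem}\label{lem:center}
If $\mu\in P$ and $\mu(i)\ge0$, then every line of $V^-(\mu)$ lies in $\CF_0$, and every line of $V^-(\mu)/V^-(s_i\mu)$ lies in $\CF_1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:string}(3), $B^-(\mu)$ is a union of $i$-strings. Their lengths are bounded on each line, because all weights are $\le\mu$. Filter the line by the value of $l_i$. By \eqref{eq:leading}, the associated graded module has one summand $\Delta(\xi,l)$, with $\xi(i)=l$, for each string. By Lemma \ref{lem:string}, $B^-(s_i\mu)$ contains either the whole string or just its lowest element. So in the quotient this summand becomes $0$ or $\Delta(\xi,l-1)$.
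\end{proof}

\begin{lem}\label{lem:rankone}
Let $M$ be a $U^-$-module whose restriction to $\Gamma$ lies in $\CF_c$, and let $\nabla=\nabla(\nu,m)$ have center $c-1$. Then $\Ext^\bullet_{U^-}(M,\nabla)=0$.
\end{lem}

\begin{proof}
We first show that $\Ext^\bullet_\Gamma(\Delta,\nabla)=0$ for $\Delta=\Delta(\xi,l)$ of center $c$. We may assume that $\xi-\nu\in\BZ\alpha_i$. The values of $\alpha_i^\vee$ on the weights of $\Delta$ run from $c-l$ to $c+l$, and on those of $\nabla$ from $c-1-m$ to $c-1+m$. In particular $l-m$ is odd.

If $m<l$, then $\nabla_\xi=0$, and the kernel of the free cover of $\Delta$ has all its weights below those of $\nabla$. If $m>l$, then $\Delta_\nu=0$, and $\nabla(\nu,\infty)/\nabla$ has all its weights above those of $\Delta$. In both cases the claim follows from \eqref{eq:trivial} for $\Gamma$. Consequently $\Ext_\Gamma^\bullet(-,\nabla)$ vanishes on $\CF_c$.

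Next, the functor $\Theta=U^-\otimes_\Gamma-$, followed by restriction to $\Gamma$, preserves $\CF_c$. As it is exact and commutes with direct sums, it suffices to consider
\[
\Theta\Delta=U^-1_\xi\Big/\sum_{n>l}U^-F_i^{(n)}1_\xi .
\]
Any given line of this module is, up to a shift of weights by $\xi-\Lambda$, a line of the highest weight module $V(\Lambda)=V^-(\Lambda)$, where $\Lambda(i)=l$ and $\Lambda(j)$ is large for $j\ne i$. Since $(\xi-\Lambda)(i)=c$, Lemma \ref{lem:center} shows that the line lies in $\CF_c$.

Finally, in the relative bar resolution $\cdots\to\Theta^2M\to\Theta M\to M\to0$, each term satisfies
$\Ext^\bullet_{U^-}(\Theta^{p+1}M,\nabla)=\Ext^\bullet_\Gamma(\Theta^pM,\nabla)=0$.
Dimension shifting completes the proof.
\end{proof}

\begin{cor}\label{cor:rankone}
Let $\mu\in P$ with $\mu(i)\ge0$.
\begin{enumerate}
\item If $\nu(i)<0$, then $\Ext^\bullet\bigl(V^-(\mu),\nabla(\nu,-\nu(i)-1)\bigr)=0$.
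\item If $\nu(i)\ge0$, then $H^p(\mu,\nu)\cong\Ext^p\bigl(V^-(s_i\mu),\nabla(s_i\nu,\nu(i))\bigr)$ for all $p$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the case $c=0$ of the two lemmas. In (2), the module $\nabla=\nabla(s_i\nu,\nu(i))$ has center $0$, and the kernel of $\nabla\to\Bbbk_\nu$ is zero or has center $-1$. The case $c=0$ gives $H^p(\mu,\nu)\cong\Ext^p(V^-(\mu),\nabla)$. The case $c=1$ allows us to replace $V^-(\mu)$ by $V^-(s_i\mu)$.
\end{proof}

\subsection{Vanishing of extensions}

\begin{prop}\label{prop:strict}
If $\mu,\nu\in P^0$ and $|\nu|<|\mu|$, then $H^\bullet(\mu,\nu)=0$.
\end{prop}

\begin{proof}
Suppose that there are counterexamples with a given value of $|\mu|$. Among them, keep those with $|\nu|$ minimal, and among these let $\CS$ be the set of those for which the inner product of $\mu$ and $\nu$ is minimal. Take a pair in $\CS$ and an index $i$ with $\mu(i)>0$.

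Suppose that $\nu(i)<0$. All weights of $\nabla(\nu,-\nu(i)-1)$ other than $\nu$ have norm less than $|\nu|$, so they contribute nothing to $\Ext^\bullet(V^-(\mu),-)$. Corollary \ref{cor:rankone}(1) then gives $H^\bullet(\mu,\nu)=0$, which is false.

Hence $\nu(i)\ge0$. By Corollary \ref{cor:rankone}(2), we have $H^\bullet(s_i\mu,\nu')\ne0$ for some $\nu'$ on the segment from $s_i\nu$ to $\nu$. Minimality of the norm excludes interior points. If $\nu(i)>0$, then $(s_i\mu,\nu)<(\mu,\nu)$, which excludes $\nu'=\nu$. Thus $\nu'=s_i\nu$, and the pair $(s_i\mu,s_i\nu)$ lies in $\CS$. Lemma \ref{lem:drift} now gives $|\nu|\ge|\mu|$, a contradiction.
\end{proof}

\begin{thm}\label{thm:ext}
Let $\mu\in P^0$, and let $M$ be a graded $U^-$-module over $\Bbbk$ whose weights $\nu$ lie in $P^0$ and satisfy $|\nu|\le|\mu|$. Then $\Hom(V^-(\mu),M)=M_\mu$, and $\Ext^p(V^-(\mu),M)=0$ for $p>0$.
\end{thm}

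\begin{proof}
Since $U^-1_\mu$ is free, it suffices to show that $\Ext^\bullet(K(\mu),M)=0$. Take first $M=\Bbbk_\nu$.

Only finitely many left cells $C_1,\dots,C_r$ in $\dB1_\mu\setminus B(\mu)$ contain an element of $\dB^-$ of weight $\ge\nu$. Number them so that $C_a\preceq C_{a'}$ implies $a\le a'$. Let $Z_a$ be the set of elements that are $\preceq$ some element of $C_1\cup\dots\cup C_a$. Each member of the chain
\[
Z_1\setminus C_1\subset Z_1\subset Z_2\setminus C_2\subset Z_2\subset\dots\subset Z_r\subset\dB1_\mu\setminus B(\mu)
\]
spans a left ideal. Intersecting with $\dB^-$, we obtain a finite filtration of $K(\mu)$ by $U^-$-submodules. By Proposition \ref{prop:cell}, the subquotient with basis $C_a\cap\dB^-$ is isomorphic to some $V^-(\mu')$ with $|\mu'|>|\mu|\ge|\nu|$. The other subquotients have no weight $\ge\nu$. Proposition \ref{prop:strict} and \eqref{eq:trivial} give $\Ext^\bullet(K(\mu),\Bbbk_\nu)=0$.

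It follows that the minimal graded free resolution of $K(\mu)$ has no generator whose weight has norm $\le|\mu|$. For general $M$, applying $\Hom(-,M)$ to this resolution therefore gives the zero complex.
\end{proof}

\section{Comparison of the two families of modules}

\subsection{Statements}
Call a positive real root $\beta$ \emph{minimal} if $\beta-n\delta$ is not a positive root for any $n>0$. There are finitely many minimal roots.

\begin{thm}\label{thm:global}
Let $\mu\in P$ have level $\ge0$. For every commutative $\CA$-algebra $R$, the assignment $u\mapsto u_\mu$ defines an isomorphism
\[
\GW_R(\mu)\cong R\otimes_\CA V^-(\mu).
\]
If $\mu$ has level zero, it is enough to impose \eqref{eq:real} for those $\beta$ that are minimal or satisfy $(\mu,\beta)<0$.
\end{thm}

\begin{thm}\label{thm:local}
Let $\mu\in P^0$, and let $\lambda$ be as in Section $2.3$. Then $X^-(\mu)$ is spanned over $\CA$ by a subset of $B^-(\mu)$ whose complement has $\#B_{\cl}(\lambda)$ elements. Consequently, for every commutative $\CA$-algebra $R$, the module
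\[
\LW_R(\mu)\cong R\otimes_\CA\bigl(V^-(\mu)/X^-(\mu)\bigr)
\]
is $R$-free of rank $\#B_{\cl}(\lambda)$, and its graded character does not depend on $R$.
\end{thm}

For untwisted $\Fg_\aff$, define $i\mapsto i^\dagger$ by $0^\dagger=0$ and $\alpha_{i^\dagger}=-\lon\alpha_i$ for $i\ne0$. Let $\vartheta\colon\Fn_\aff\to\Fn_\aff^-$ be the isomorphism $e_i\mapsto f_{i^\dagger}$. It transforms a weight $\xi+n\delta$, with $\xi$ a weight of $\Fg$, into $\lon\xi-n\delta$.

\begin{cor}\label{cor:nomoto}
Let $\Fg_\aff$ be untwisted, $\lambda$ a dominant weight of $\Fg$, $w\in W$, and $\mu=\lon w\lon\lambda$. Then $\LW_\CA(\mu)$ is an $\CA$-form of the module $V^-_{\lon w\lon}(\lambda)/X^-_{\lon w\lon}(\lambda)$ of \cite{NNS}. Its specialization at $\sv=1$ over $\BC$, pulled back by $\vartheta$, is isomorphic to $W_{w\lon\lambda}$.
\end{cor}

In particular, the alcove path formula of \cite{FM1} gives the character of the generalized Weyl module over every field and at every root of unity.

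\begin{rem}\label{rem:range}
(1) The restriction on the level in Theorem \ref{thm:global} cannot be dropped. In type $A_1^{(1)}$, let $\Lambda_1$ be the affine fundamental weight, and take $\mu=s_1(-n\Lambda_1)$, of level $-n<0$. Then $F_0F_1u_\mu=0$, because the weight of this vector is not $\ge-n\Lambda_1$. But the ideal generated by \eqref{eq:real} meets $U^-_\delta$ only in $\CA F_1F_0$. Imaginary relations are needed at negative level, as in \cite{M}; we do not treat that case.

(2) At positive level, the proof uses only Sections 2.2, 3, 4.2, 5.2 and 5.3, and the fact that $\mu$ is conjugate to a dominant weight. It therefore applies to every integral weight in the Tits cone of a symmetrizable Kac--Moody algebra.
\end{rem}

\subsection{The weights of the defining relations}
We continue to work over $\Bbbk$. Let $U^-_+$ be the augmentation ideal of $U^-$. Then
\begin{equation}\label{eq:H1}
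H^1(\mu,\nu)\cong\bigl((K(\mu)/U^-_+K(\mu))_\nu\bigr)^* ,
\end{equation}
so $H^1(\mu,\nu)$ detects the minimal relations of weight $\nu$.

\begin{lem}\label{lem:ascent}
Let $\mu,\nu\in P$ with $H^1(\mu,\nu)\ne0$.
\begin{enumerate}
\item There is $i\in I$ with $\nu(i)<0$.
\item If $\nu(i)<0$ and $\mu-\nu\notin\BZ\alpha_i$, then $\mu(i)<0$ and $H^1(s_i\mu,s_i\nu)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\nu$ is dominant, and let $b$ be a basis element of $K(\mu)_\nu$. Since $b\in\dB^-$ and $b\ne1_\mu$, we have $a=\ve_i(b)>0$ for some $i$. Then $\vp_i(b)=a+\nu(i)>0$. By Lemma \ref{lem:string}(1), the $i$-string of $b$ lies in $\dB^-$, and hence in $K(\mu)$. By \eqref{eq:leading}, $F_i^{(a)}\te_i^{\,a}b$ equals $b$ plus a combination of basis elements of $K(\mu)_\nu$ with larger $\ve_i$. Descending induction on $\ve_i$, with $i$ fixed, gives $b\in U^-_+K(\mu)$. So $H^1(\mu,\nu)=0$ by \eqref{eq:H1}.

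(2) The weight $\mu$ does not occur in any $\nabla(\nu,m)$, so there is no nonzero map $V^-(\mu)\to\nabla(\nu,m)/\Bbbk_\nu$. Hence $H^1(\mu,\nu)$ embeds in $\Ext^1(V^-(\mu),\nabla(\nu,m))$ for all $m\ge0$. Taking $m=-\nu(i)-1$, we get $\mu(i)<0$ from Corollary \ref{cor:rankone}(1). Taking $m=-\nu(i)$, we get $H^1(s_i\mu,s_i\nu)\ne0$ from Corollary \ref{cor:rankone}(2).
\end{proof}

\begin{prop}\label{prop:weights}
Let $\mu$ have level $\ge0$, and suppose that $H^1(\mu,\nu)\ne0$. Then there are $x\in W_\aff$ and $j\in I$ such that $\beta=x\alpha_j$ is positive,
\[
\mu-\nu=m\beta\ \text{ with }\ m>\max\{0,\pair{\mu}{\beta^\vee}\},
\]
and $(\mu,\gamma)<0$ for all $\gamma\in N(x)$. If $\mu$ has level zero, then $\beta$ is minimal or $(\mu,\beta)<0$.
\end{prop}

\begin{proof}
Consider moves $(\mu',\nu')\mapsto(s_i\mu',s_i\nu')$ with $\mu'(i)<0$ and $\nu'(i)<0$, between pairs with nonzero $H^1$. Let $\CS$ be the set of pairs reachable from $(\mu,\nu)$ by such moves. We claim that some pair in $\CS$ has $\mu'-\nu'\in\BZ\alpha_j$ for some $j$.

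Suppose not. By Lemma \ref{lem:ascent}(2), the move is then available whenever $\nu'(i)<0$. If the level is positive, Lemma \ref{lem:ascent}(1) lets us raise $\nu'$ indefinitely. This is impossible, since $\nu'\le\mu'$ and $\mu'$ is bounded above by the dominant weight in $W_\aff\mu$. If the level is zero, Lemma \ref{lem:drift} applies to the set of pairs $(-\nu',-\mu')$ and gives $|\mu|\ge|\nu|$. This contradicts Theorem \ref{thm:ext}, and the claim follows.

Let the moves $i_1,\dots,i_l$ lead to a pair with $\mu'-\nu'=m\alpha_j$, and put $x=s_{i_1}\cdots s_{i_l}$ and $\beta=x\alpha_j$. By \eqref{eq:H1}, we have $m>0$ and $F_j^{(m)}u_{\mu'}=0$, whence $m>\mu'(j)=\pair{\mu}{\beta^\vee}$. The root $\beta$ is positive because $m\beta=\mu-\nu\in Q^+$.

By the definition of a move, each root $\beta_a=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$ satisfies $(\mu,\beta_a)<0$. No two of them are opposite, so the expression for $x$ is reduced. This proves the assertion on $N(x)$. Finally, suppose that $\beta-n\delta$ is a positive root with $n>0$. Then $x^{-1}(\beta-n\delta)=\alpha_j-n\delta$ is negative, so $\beta-n\delta$ is one of the $\beta_a$. At level zero this gives $(\mu,\beta)<0$.
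\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
Identify $U^-1_\mu$ with $U^-$, and put $K=K(\mu)$, now over $\CA$. Let $J$ be the left ideal generated by the elements $F_\beta^{(m)}$ in \eqref{eq:real}; at level zero, use only the roots named in the theorem. By \eqref{eq:rootaction}, $J\subset K$. It suffices to prove $J=K$, since the statement for $R$ then follows by base change.

The weight spaces of $K/J$ are finitely generated over $\CA$, and $K$ is an $\CA$-direct summand of $U^-$. By Nakayama's lemma, we need only show that the images $J_\Bbbk\subset K_\Bbbk$ in $\Bbbk\otimes U^-$ agree for each residue field $\Bbbk$ of $\CA$.

Suppose that they differ, and choose $\gamma_0\in Q^+$ of minimal height such that they differ in $\Bbbk\otimes U^-_{\gamma_0}$. In that degree $U^-_+K_\Bbbk$ is contained in $J_\Bbbk$. So $H^1(\mu,\mu-\gamma_0)\ne0$ by \eqref{eq:H1}. Write $\gamma_0=m\beta$ with $\beta=x\alpha_j$, as in Proposition \ref{prop:weights}. Then $F_\beta^{(m)}\in J$.

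Every weight $\xi$ of $V(\mu)$ satisfies $(\xi,\mu)\le(\mu,\mu)$. At level zero this follows from (Z1), and at positive level from conjugating $\mu$ to a dominant weight. For $\gamma\in N(x)$ we have $(\mu-\gamma,\mu)>(\mu,\mu)$, and therefore $U^-_\gamma\subset K$. Moreover $\gamma_0\notin N(x)$, because $x^{-1}\gamma_0=m\alpha_j$ is positive. Hence $L(x)_{\gamma_0}\subset U^-_+K$, and its image lies in $J_\Bbbk$.

Lemma \ref{lem:root} now shows that $J_\Bbbk$ contains all of $\Bbbk\otimes U^-_{\gamma_0}$. This contradicts the choice of $\gamma_0$. \qed

\subsection{Proof of Theorem \ref{thm:local}}
The isomorphism follows from Theorem \ref{thm:global}, so we must prove the statement on bases. For untwisted types over a field of rational functions, it was obtained in \cite{NS,NNS} by means of semi-infinite paths. We use Lemma \ref{lem:drift} instead.

We work over $\CA$ inside $V(\lambda)$. For $x\in W_\aff$, let $V_x=U^-S_xu_\lambda\cong V^-(x\lambda)$, with basis $B_x$, and let $X_x\subset V_x$ correspond to $X^-(x\lambda)$. For $b\in B_x$, let $M(x,b)$ be the span of the elements of $B_x$ lying in the same fiber of $\cl$ as $b$. Then $V_x$ is the direct sum of the distinct $M(x,b)$.

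The operator $\tf_i^{\max}$ maps each fiber of $\cl$ bijectively onto a fiber, and its linear extension is $\CR$-linear. Indeed, $\ve_i$ and $n=\vp_i$ are constant on the first fiber. By \eqref{eq:leading}, $F_i^{(n)}$ followed by the projection onto the span of the second fiber is a nonzero constant multiple of this extension. By Lemma \ref{lem:string}(3), it restricts to a bijection
\begin{equation}\label{eq:move}
M(x,b)\xrightarrow{\ \sim\ }M(s_ix,\tf_i^{\max}b)\qquad\text{if }(x\lambda)(i)\ge0 .
\end{equation}

Put $\CR^-=\{z\in\CR\mid zu_\lambda\in V_e\}$. This is a graded subring of the form $\CA\oplus\CR^-_+$, where $\CR^-_+$ has weights in $\BZ_{<0}\delta$. Taking $b=S_xu_\lambda$ in \eqref{eq:move} and using induction on $\ell(x)$, we obtain
\[
M(x,S_xu_\lambda)=\CR^-S_xu_\lambda\qquad\text{for all }x\in W_\aff .
\]
The left side is the sum of the weight spaces of $V_x$ with weights in $x\lambda+\BZ\delta$. Hence $\CR^-$ preserves $V_x$ and each $M(x,b)$, and $X_x=\CR^-_+V_x$.

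We claim that every $M(x,b)$ is a graded free $\CR^-$-module of rank one. Consider all pairs obtained from $(x,b)$ by repeated moves \eqref{eq:move} with strict inequality. Among them, keep the pairs $(x',b')$ for which $\nu'=\wt b'$ has maximal norm and, subject to this, maximal inner product with $\mu'=x'\lambda$.

Let $(x',b')$ be such a pair, and let $\mu'(i)>0$. Maximality of the norm places $b'$ at an end of its $i$-string. If $\nu'(i)<0$, then $\tf_i^{\max}b'=b'$ and $(s_i\mu',\nu')>(\mu',\nu')$, which is impossible. So $\tf_i^{\max}b'$ has weight $s_i\nu'$, and the new pair is again one of those kept. Lemma \ref{lem:drift} and (Z1) give $|\mu'-\nu'|=0$. Thus $M(x',b')=\CR^-S_{x'}u_\lambda$, and the claim follows from \eqref{eq:move}.

By the claim, each $M(x,b)$ contains a unique basis element of highest weight, and its other basis elements span $\CR^-_+M(x,b)$. So $X_x$ is spanned by a subset of $B_x$ whose complement maps bijectively onto $\cl(B_x)$.

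It remains to see that $\cl(B_x)=B_{\cl}(\lambda)$. By Lemma \ref{lem:string}(1), the set $\cl(B_x)$ is stable under the $\tf_i$ where they are nonzero. By Lemma \ref{lem:reach}(1) it is then stable under $W_\aff$, and so it is a union of $i$-strings for every $i$. Since $B_{\cl}(\lambda)$ is connected, the proof is complete. \qed

\subsection{Proof of Corollary \ref{cor:nomoto}}
Put $w'=\lon w\lon$. By \cite{NNS} (see \cite[Section 4]{No}), the character of $V^-_{w'}(\lambda)/X^-_{w'}(\lambda)$, with $\delta$ ignored, is that of $B_{\cl}(\lambda)$. So this module has dimension $\#B_{\cl}(\lambda)$, and its generator spans the sum of its weight spaces over $\mu+\BZ\delta$. The second property gives $X^-(\mu)\subset X^-_{w'}(\lambda)$. By the first and Theorem \ref{thm:local}, these submodules agree after extension of scalars.

At $\sv=1$ we have $\BC\otimes U^-=U(\Fn_\aff^-)$, and $F_\beta^{(m)}$ becomes $f_\beta^m/m!$ for a root vector $f_\beta$. Transported by $\vartheta$, the module $W_{w\lon\lambda}$ of \cite[Definition 2.1]{FM1} is generated by a vector $u$ of weight $\mu$ with the following relations: the imaginary root vectors kill $u$, and
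\[
f_\beta^{\max\{0,\pair{\mu}{\beta^\vee}\}+1}u=0\qquad\text{for all minimal }\beta .
\]
These relations hold in $\LW_\BC(\mu)$.

Conversely, assume these relations. Taking brackets with imaginary root vectors gives $f_\beta u=0$ for every positive real $\beta$ with $(\mu,\beta)\le0$. By the last sentence of Theorem \ref{thm:global}, all of \eqref{eq:real} follows. Now order a Poincar\'e--Birkhoff--Witt basis so that the $f_\beta$ with $\beta\in w'\Delta^++\BZ\delta$ stand on the left, where $\Delta^+$ is the set of positive roots of $\Fg$. All the other root vectors kill $u$, and every monomial of weight $-n\delta$, $n>0$, ends with one of them. Hence $U^-_{n\delta}u=0$, and the two modules are isomorphic. \qed

\end{document}
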